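\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\RD}{RapDec}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Angle}{Angle}
\DeclareMathOperator*{\Avg}{Avg}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Restriction estimates using a translated partition]{Restriction estimates using a randomly translated polynomial partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Guth's sharp $k$-broad restriction estimate for the paraboloid, for all $k$ and $n$, and deduce his linear estimates. We partition a smoothed measure and move the partition at random. The proof has no tangential case and no induction on the dimension.
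\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main results of \cite{G3}. They concern the extension operator
$$ Ef(x,t) := \int_{B^{n-1}} e^{i(x\cdot\omega + t|\omega|^2)} f(\omega)\, d\omega, \qquad (x,t)\in \RR^{n-1}\times\RR. $$

\begin{theorem}[Guth]\label{linear}
Let $n\ge2$. Then $\|Ef\|_{L^p(\RR^n)}\lesssim \|f\|_{L^p(B^{n-1})}$ whenever
$$ p>2\cdot\frac{3n+1}{3n-3}\ \text{ and $n$ is odd}, \qquad\text{or}\qquad p>2\cdot\frac{3n+2}{3n-2}\ \text{ and $n$ is even}. $$
\end{theorem}

Most of \cite{G3} is devoted to the $k$-broad estimate behind this theorem, and that is the part we simplify.

\subsection{The $k$-broad estimate}
Fix $K\ge1$. Divide $B^{n-1}$ into disjoint approximate balls $\tau$ of radius $K^{-1}$, and put $f_\tau=f1_\tau$. Let $G(\tau)$ be the set of directions of the vectors $(-2\omega,1)$ with $\omega\in\tau$. For a subspace $V\subset\RR^n$, write $\tau\notin V$ if $\Angle(G(\tau),V)>K^{-1}$. Fix a boundedly overlapping cover of $\RR^n$ by balls $B_{K^2}$ of radius $K^2$, and set
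$$ \mu_{Ef}(B_{K^2}) := \min_{V_1,\dots,V_A}\ \max_{\tau\notin V_1,\dots,V_A}\int_{B_{K^2}}|Ef_\tau|^p, \qquad \|Ef\|^p_{\BL^p_{k,A}(B_R)} := \sum_{B_{K^2}\subset B_R}\mu_{Ef}(B_{K^2}). $$
The $V_a$ range over the $(k-1)$-dimensional subspaces of $\RR^n$, and an empty maximum is zero.

\begin{theorem}[Guth]\label{broad}
Let $2\le k\le n$ and $\eps>0$. There is an $A=A(n,\eps)$ such that, for all $K,R\ge1$ and all $p\ge 2\cdot\frac{n+k}{n+k-2}$,
$$ \|Ef\|_{\BL^p_{k,A}(B_R)}\lesssim_{K,\eps}R^\eps\|f\|_{L^2}. $$
\end{theorem}

The proof in \cite{G3} studies wave packets tangent to varieties of each dimension from $k-1$ to $n$. It needs transverse complete intersections, a bound for the crossings of a tube with a variety, transverse equidistribution estimates, and a comparison of wave packets at two scales. We use none of these. Besides textbook facts, our proof of Theorem \ref{broad} quotes only the polynomial partitioning theorem. It is a single induction on the radius.

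\subsection{Related work}
Guth's argument was extended to variable coefficients in \cite{GHI} and recast as an algorithm in \cite{HR}. Both keep the descent through varieties, as do all the proofs of Theorem \ref{broad} that we know. The stronger $k$-linear estimate is known for $k=2$ \cite{T2}, $k=n$ \cite{BCT} and $k=n-1$ \cite{Be}, and the preprint \cite{Te} treats $k=n-2$.

There are other routes to Theorem \ref{linear}, through refined decoupling and incidence estimates \cite{WW,GWX}. As reported in \cite{XW}, the local smoothing manuscript \cite{O} yields the whole range $p>\frac{2n}{n-1}$. These linear estimates do not contain Theorem \ref{broad}, which has $\|f\|_{L^2}$ on the right.

Several of our tools are borrowed. Polynomial partitioning comes from \cite{GK}, and its use in restriction theory from \cite{G2}. The broad norm and its triangle inequality are from \cite{G3}, where random translates of a variety also appear. Directed areas of a zero set and the cylinder estimate are from \cite{G1}. The near/far splitting and the iteration on the exponent follow Wolff \cite{W} and Tao \cite{T2}, and Wang \cite{HW} combined such a splitting with partitioning. Integrals of $|Ef|^2$ over planes were studied in \cite{BBFGI}. Section \ref{seclinear} is the known argument of \cite{BG,G3}. As far as we know, the new points are the random translation of a smoothed partition and the estimate (\ref{correlation}) that controls it.

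\section{Sketch of the proof}

This section is only motivation. Let $\|f\|_2=1$, and let $\mu$ be the measure whose mass $m$ is the $p$-th power of the broad norm. The usual difficulty with a partition of degree $D$ is that $\mu$ may lie next to the zero set $Z$. We smooth $\mu$ at scale $s\approx(DR)^{1/2}$, partition the smoothed measure, and translate the partition by a random vector $b$ of length at most $s$. A given point is then typically at distance $\gtrsim s/D$ from $Z$. This is the width of a wave packet at scale $\rho=R/D$, so we can ignore the wall.

Let $m_O(b)$ be the mass of a translated cell $O$, and let $e_O(b)$ be the $L^2$ energy entering it. On average, $m_O\lesssim D^{-n}m$ and $\sum_O e_O\lesssim D$. If $m_O$ and $e_O$ were independent, the induction would close at $p=\frac{2n}{n-1}$. We show that their correlation costs only a factor $D^{(n-k)/2}$. This replaces $n$ by $\frac{n+k}{2}$ and gives the exponent in Theorem \ref{broad}.

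Two facts lead to this bound. First, on an $s$-cube that matters, the cells are nearly invariant along a horizontal $(k-1)$-plane. On any other cube, all the wave packets seen by the broad norm cut across $Z$, and each packet can do so only about $D$ times. Second, once a part handled by induction is removed, a wave packet has at most $R^{-(n-k)/2}$ times its energy on any horizontal $(k-1)$-plane. This follows from the dispersive estimate. So along these planes $m_O$ is roughly constant, while $e_O$ averages to at most $(s/R^{1/2})^{n-k}\approx D^{(n-k)/2}$ times its mean.

\subsection{Outline of the paper}
Sections \ref{secpackets} and \ref{secbroad} fix notation and state the inductive step. Section \ref{secalg} describes the partition, and Section \ref{secdisp} proves the dispersive lemma. We prove Theorem \ref{broad} in Section \ref{secproof} and Theorem \ref{linear} in Section \ref{seclinear}.

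\section{Wave packets}\label{secpackets}

Put $d=n-1$, and write points of $\RR^n$ as $z=(x,t)$. We identify $\RR^d$ with $\RR^d\times\{0\}$. Let $U(t)$ be the unitary operator on $L^2(\RR^d)$ with multiplier $e^{it|\omega|^2}$, and write $Ug(x,t)=U(t)g(x)$. We normalize the Fourier transform so that $Ef=Ug$ when $\hat g=f$. Operators act componentwise on vector-valued functions.

Let $0<\delta\le\frac1{10}$ and let $R$ be large. Our parameters are
\begin{equation}\label{parameters}
M=\lceil R^{\delta^2}\rceil,\quad D=\lceil R^\delta\rceil,\quad \rho=R/D,\quad r=M\rho^{1/2},\quad s=MDr=M^2(DR)^{1/2}.
\end{equation}
Thus $K^2\ll r\ll s\le R^{3/4}\ll\rho\le R/M$. Until Section \ref{seclinear}, implicit constants may depend on $K$ and the other fixed quantities, but not on $R$ or on the functions. Exponents written $O(1)$ depend only on $n$. We write $\RD(R)$ for a quantity that is $O_N(R^{-N})$ for every $N$.

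Cover $B^d(0,2)$ by boundedly overlapping balls $\theta$ of radius $\rho^{-1/2}$ with centers $\omega_\theta\in B^d(0,3)$. Choose real smooth bumps $\psi_\theta$ supported in $\theta$, with $\sum\psi_\theta^2\le1$ and equality on $B^d(0,2)$. Choose bumps $\tilde\psi_\theta$ supported in $2\theta$ and equal to $1$ on $\theta$. Let $\Lambda_\theta$ and $\tilde\Lambda_\theta$ be the corresponding Fourier multipliers. Put
$$ v_\theta=-2\omega_\theta,\qquad \pi_\theta(x,t)=x-tv_\theta. $$

\begin{lemma}\label{local}
Let $|t|\le3R$, and let $\Lambda$ be $\Lambda_\theta$ or $\tilde\Lambda_\theta$. Suppose that $h$ vanishes on a ball around $x-tv_\theta$ of radius $\gtrsim r(1+|t|/\rho)$. Then $|U(t)\Lambda h(x)|\le\RD(R)\|h\|_2$.
\end{lemma}

\begin{proof}
Substitute $\omega=\omega_\theta+\rho^{-1/2}\eta$ in the formula for the convolution kernel of $U(t)\Lambda$, and integrate by parts in $\eta$. The value of the kernel at $y$ is
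$$ \lesssim_N \rho^{-d/2}\Big(1+\frac{|y-tv_\theta|}{\rho^{1/2}(1+|t|/\rho)}\Big)^{-N}. $$
Now apply Cauchy--Schwarz, recalling that $r/\rho^{1/2}=M\ge R^{\delta^2}$.
\end{proof}

Choose a real $\phi\in C_c^\infty(B^d(0,d))$ so that the functions $\phi_y(x)=\phi((x-y)/s)$, for $y\in s\mathbb Z^d$, obey $\sum\phi_y^2=1$. We identify the pair $T=(\theta,y)$ with the tube $\{z:|\pi_\theta z-y|\le2ds\}$, and write $v_T$, $\pi_T$, $y_T$ for $v_\theta$, $\pi_\theta$, $y$. Define
$$ \Psi_Th=\Lambda_\theta(\phi_yh),\qquad g_T=\phi_y\Lambda_\theta g. $$
If $\hat g$ is supported in $B^d(0,2)$, and the $h_T$ are arbitrary, then
\begin{equation}\label{orth}
g=\sum_T\Psi_Tg_T,\qquad \sum_T\|g_T\|_2^2=\|g\|_2^2,\qquad \Big\|\sum_T\Psi_Th_T\Big\|_2^2\le\sum_T\|h_T\|_2^2.
\end{equation}
The last inequality is dual to the fact that $g\mapsto(g_T)$ is a contraction on $L^2$. Applying Lemma \ref{local} for each $\theta$, we also see that for $z=(x,t)$ with $|t|\le3R$,
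\begin{equation}\label{tails}
\Big|\sum_{T\not\ni z}U\Psi_Th_T(z)\Big|\le\RD(R)\Big(\sum_T\|h_T\|_2^2\Big)^{1/2}.
\end{equation}

\section{A pointwise broad function}\label{secbroad}

Consider vector-valued functions $g=(g_\tau)$, with $\|g\|_2^2=\sum_\tau\|g_\tau\|_2^2$. We say that $g$ has \emph{margin} $\beta$ if each $\hat g_\tau$ is supported within distance $\beta$ of $\tau$. We always take $0\le\beta<\frac1{8K}$. Define
$$ \Br_Ag(z):=\min_{V_1,\dots,V_A}\ \max_{\tau\notin V_1,\dots,V_A}\ \sup_{|z'-z|\le2K^2}|Ug_\tau(z')|. $$
This function decreases with $A$, and $\Br_Ag\lesssim\|g\|_2$ by Cauchy--Schwarz. Joining two lists of subspaces gives
\begin{equation}\label{triangle}
\Br_{2A}(g+h)\le\Br_Ag+\Br_Ah.
\end{equation}

Through Section \ref{secproof} we set
$$ q=\frac{n+k}2,\qquad p=2\cdot\frac{n+k}{n+k-2},\qquad\text{so that}\quad \frac2p+\frac1q=1\quad\text{and}\quad 2<p\le4. $$
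Let $H(\alpha,A)$ be the following statement. For every $K$ and $\beta$, every $g$ of margin $\beta$, and every ball $B$ of radius $R\ge1$,
$$ \int_B(\Br_Ag)^p\lesssim_{K,\beta}R^\alpha\|g\|_2^p. $$

\begin{prop}\label{step}
There is a constant $c=c(n)\in(0,\frac1{10n}]$ such that, for $0<\alpha\le n$ and $A\ge1$, $H(\alpha,A)$ implies $H(\alpha-c^2\alpha^3,2A)$.
\end{prop}

This proposition gives Theorem \ref{broad}. The statement $H(n,1)$ is trivial, and the iterates of $\alpha\mapsto\alpha-c^2\alpha^3$ starting from $n$ decrease to zero. So $H(\eps,A)$ holds for some $A=A(n,\eps)$. Take $\hat g_\tau=f_\tau$. Then $\mu_{Ef}(B_{K^2})\le|B_{K^2}|\Br_Ag(z)^p$ for every $z\in B_{K^2}$, and hence
$$ \|Ef\|^p_{\BL^p_{k,A}(B_R)}\lesssim\int_{B_R}(\Br_Ag)^p\lesssim R^\eps\|f\|_2^p. $$
Larger exponents follow in the same way, because $\Br_Ag\lesssim\|g\|_2$.

\section{Tools from algebraic geometry}\label{secalg}

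\begin{theorem}[Polynomial partitioning; {\cite[Theorem 1.4]{G2}}, after \cite{GK}]\label{partition}
Let $\nu\ge0$ be a non-zero integrable function on $\RR^n$, and let $D\ge1$. There is a non-zero polynomial $P$ of degree at most $D$ such that $\{P\ne0\}$ is a disjoint union of $\sim D^n$ open sets on which $\nu$ has equal integrals.
\end{theorem}

Let $\mu$ be a measure on $B_R$ with mass $0<m<\infty$. Apply the theorem to $\nu(z)=s^{-n}\mu(B(z,2s))$. Let $Z$ be the union of $\{P=0\}$ with the $O(D)$ hyperplanes that cut $[-2R,2R]^n$ into cubes of side $\rho$. A \emph{cell} $O$ is the intersection of one of the open sets in the theorem with the interior of one of these cubes. There are $D^{O(1)}$ cells, each has diameter $\lesssim\rho$, and by Fubini
\begin{equation}\label{cellmass}
\int s^{-n}\int_{|b|\le2s}1_O(z+b)\,db\,d\mu(z)=\int_O\nu\lesssim D^{-n}m.
\end{equation}
A line not contained in $Z$ meets $Z$ in $O(D)$ points. So every line meets $O(D)$ cells.

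Tile $\RR^n$ by cubes $Q$ of side $s$. The set $Z$ is a finite union of smooth manifolds of dimension less than $n$, so it has a unit normal $N$ at $\mathcal H^{n-1}$-almost every point. Define a seminorm on $\RR^n$ by
$$ \|u\|_Q:=s^{-n}\int_{Z\cap5Q}|u\cdot N|\,d\mathcal H^{n-1}. $$
From now on $b$ is a uniformly random point of $B^n(0,s)$, and $\EE$ is the average over $b$.

\begin{lemma}\label{area}
\begin{enumerate}
\item[(a)] $\|u\|_Q\lesssim D|u|/s$.
\item[(b)] For each tube $T$, $\sum_{Q:\,2Q\cap T\ne\emptyset}\|(v_T,1)\|_Q\lesssim D/s$.
\item[(c)] If $z\in Q$ and $|u|\le s$, then the segment from $z+b$ to $z+b+u$ meets $Z$ with probability $\lesssim\|u\|_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the area formula, for $u\ne0$,
$$ s^n\|u\|_Q=|u|\int_{u^\perp}\#\big(Z\cap5Q\cap(y+\RR u)\big)\,dy. $$
Almost every line parallel to $u$ meets $Z$ in $O(D)$ points. This gives (a). It also gives (b), since the cubes $5Q$ in that sum overlap boundedly and lie in a cylinder of radius $O(s)$ parallel to $(v_T,1)$. In (c) the segment lies in $5Q$. If it meets $Z$, then $z+b$ belongs to $(Z\cap5Q)-[0,1]u$. By the same formula, this set has volume at most $s^n\|u\|_Q$.
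\end{proof}

We call $Q$ \emph{flat} if $\|u\|_Q\le|u|/(Ms)$ for all $u$ in some $k$-dimensional subspace of $\RR^n$. Intersecting that subspace with $\RR^d$, we find a $(k-1)$-dimensional subspace $W_Q\subset\RR^d$ with
\begin{equation}\label{flat}
\|u\|_Q\le\frac{|u|}{Ms}\qquad\text{for all }u\in W_Q.
\end{equation}
Otherwise we call $Q$ \emph{transverse}. By John's ellipsoid theorem, $\|u\|_Q\sim(\sum\lambda_j^2u_j^2)^{1/2}$ in some orthonormal coordinates, with $0\le\lambda_1\le\dots\le\lambda_n$. If $Q$ is transverse, then $\lambda_k\gtrsim1/(Ms)$. So the span $V_Q$ of the first $k-1$ axes obeys
\begin{equation}\label{transverse}
\|u\|_Q\gtrsim\frac{\Dist(u,V_Q)}{Ms}\qquad\text{for all }u\in\RR^n.
\end{equation}

\section{A dispersive estimate on planes}\label{secdisp}

Divide the $(k-1)$-dimensional subspaces of $\RR^d$ into $O(1)$ classes, so that the orthogonal projection between two subspaces in the same class has Jacobian at least $\frac12$. Divide $[-R,R]$ into $M$ equal intervals $J$. Fix a class $\cW$, and set
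$$ \|h\|_J:=\sup_{t\in J}\ \sup_{W\in\cW}\ \esssup_{y\in W^\perp}\|U(t)h\|_{L^2(y+W)}. $$
The next lemma says that $h$ can concentrate on planes during many intervals only by dividing its energy among them.

\begin{lemma}\label{twoends}
For every $h\in L^2(\RR^d)$ there are functions $h^J$ such that
$$ \sum_J\|h^J\|_2^2\le4\|h\|_2^2,\qquad \|h-h^J\|_J^2\lesssim M^{O(1)}R^{-(n-k)/2}\|h\|_2^2. $$
\end{lemma}

\begin{proof}
Call $\varphi\in C_c(\RR^d)$ an \emph{atom} if $\int_{W^\perp}\|\varphi\|_{L^2(y+W)}\,dy\le1$ for some $W\in\cW$. We claim that any two atoms obey
\begin{equation}\label{dispersive}
|\langle U(t)\varphi,\varphi'\rangle|\lesssim|t|^{-(n-k)/2}.
\end{equation}
The kernel of $U(t)$ is $|t|^{-d/2}e^{-i|x-x'|^2/4t}$ times a factor of constant modulus. Let $W,W'$ be the subspaces of the two atoms. Write $x=y+w$ and $x'=y'+w'$, with $w\in W$ and $w'\in W'$, and fix $y\in W^\perp$ and $y'\in W'^\perp$. The phase is then $w\cdot w'/2t$, plus a function of $w$, plus a function of $w'$. By Plancherel and the Jacobian bound, the integral over $w$ and $w'$ is
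$$ \lesssim|t|^{-d/2}|t|^{(k-1)/2}\|\varphi\|_{L^2(y+W)}\|\varphi'\|_{L^2(y'+W')}. $$
Integrating in $y$ and $y'$ gives (\ref{dispersive}).

Assume that $\|h\|_2=1$, and let $\gamma=CM(R/M)^{-(n-k)/4}$ with $C$ a large constant. Let $\mathcal C_J$ be the closed convex hull in $L^2$ of the functions $\gamma^{-1}U(-t)\varphi$, where $t\in J$ and $\varphi$ is an atom. If $J$ and $J'$ are neither equal nor adjacent, then by (\ref{dispersive}),
\begin{equation}\label{almostorth}
|\langle\sigma,\sigma'\rangle|\le M^{-2}\qquad\text{for all }\sigma\in\mathcal C_J,\ \sigma'\in\mathcal C_{J'}.
\end{equation}
Let $h^J$ be the point of $\mathcal C_J$ nearest to $h$. For every $\sigma\in\mathcal C_J$,
\begin{equation}\label{nearest}
\operatorname{Re}\langle h-h^J,\sigma\rangle\le\operatorname{Re}\langle h-h^J,h^J\rangle\le\|h^J\|_2-\|h^J\|_2^2\le1.
\end{equation}
Taking the supremum over $\sigma$, we get $\|h-h^J\|_J\le\gamma$ by duality. This is the second bound.

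Taking $\sigma=0$ in (\ref{nearest}) gives $\|h^J\|_2^2\le\operatorname{Re}\langle h,h^J\rangle$. So $\Sigma:=\sum_J\|h^J\|_2^2$ is at most $\|\sum_Jh^J\|_2$. Squaring and using (\ref{almostorth}), we find $\Sigma^2\le3\Sigma+1$, and hence $\Sigma\le4$.
\end{proof}

Translating or modulating $h$ only translates $|U(t)h|$, so it preserves $\|h\|_J$. The operator $\Lambda_\theta$ is a superposition of translations, and multiplication by $\phi_y$ is a superposition of modulations. In both cases the coefficients have $L^1$ norm $\lesssim1$. Therefore
\begin{equation}\label{galilean}
\|\Psi_Th\|_J\lesssim\|h\|_J.
\end{equation}

\section{Proof of Theorem \ref{broad}}\label{secproof}

It remains to prove Proposition \ref{step}. Assume $H(\alpha,A)$, and take $\delta=c\alpha$ in (\ref{parameters}). Let $g$ have margin $\beta$ and $\|g\|_2=1$. We may assume that the ball $B_R$ is centered at the origin and that $R$ is large. Define
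$$ d\mu=1_{B_R}(\Br_{2A}g)^p\,dz,\qquad m=\mu(B_R). $$
We know that $m\lesssim R^n$, and we may assume $m\ge1$. Construct $Z$ and the cells from $\mu$ as in Section \ref{secalg}.

Fix $\beta'$ with $\beta<\beta'<\frac1{8K}$. Every function built from $g$ below is a sum over $\theta$. The $\tau$-component of each term has Fourier support in $2\theta$, and vanishes unless $\theta$ meets the support of $\hat g_\tau$. So all these functions have margin $\beta'$. We use $H(\alpha,A)$ in the following form. If $h$ has margin $\beta'$ and $Y\subset B_R$ has diameter $\lesssim L$, with $L\ge1$, then
\begin{equation}\label{induction}
\Br_{2A}g\lesssim\Br_Ah+\RD(R)\ \text{ on }Y\quad\Longrightarrow\quad\mu(Y)\lesssim L^\alpha\|h\|_2^p+\RD(R).
\end{equation}
We apply this to only $R^{O(1)}$ sets at a time, so the errors remain negligible.

\subsection{The transverse case}
For a transverse cube $Q$ meeting $B_R$, let $\TT_Q$ be the set of tubes that meet $2Q$ and satisfy $\Dist((v_T,1),V_Q)\ge\frac1{4K}$. Put $h_Q=\sum_{T\in\TT_Q}\Psi_Tg_T$.

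Suppose that $\tau\notin V_Q$ and that the $\tau$-component of $g_T$ is not zero. Then $-v_T/2$ lies within $\frac1{8K}$ of $\tau$, and so
$$ \Dist((v_T,1),V_Q)\ge\sin\frac1K-\frac1{4K}\ge\frac1{4K}. $$
By (\ref{tails}), the $\tau$-components of $Ug$ and $Uh_Q$ therefore agree on $2Q$ up to $\RD(R)$, for every $\tau\notin V_Q$. Adding $V_Q$ to the list of subspaces, we get
$$ \Br_{2A}g\le\Br_{A+1}g\le\Br_Ah_Q+\RD(R)\qquad\text{on }Q. $$
By (\ref{transverse}) and Lemma \ref{area}(b), each tube belongs to $\lesssim MD$ of the sets $\TT_Q$. Thus $\sum_Q\|h_Q\|_2^2\lesssim MD$ by (\ref{orth}). Since $2<p\le4$, (\ref{induction}) gives
\begin{equation}\label{case1}
\mu(\text{transverse cubes})\lesssim s^\alpha\Big(\sum_Q\|h_Q\|_2^2\Big)^{p/2}+\RD(R)\lesssim(MD)^2s^\alpha.
\end{equation}

\subsection{The near case}
We turn to the flat cubes. Fix one of the $O(1)$ classes $\cW$, and consider only points of $B_R$ in flat cubes with $W_Q\in\cW$. Apply Lemma \ref{twoends} to each component of each $g_T$, and write
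$$ g=g^J+F^J,\qquad g^J=\sum_T\Psi_Tg_T^J,\qquad F^J=\sum_T\Psi_T(g_T-g_T^J). $$
Call a point $z=(x,t)$ with $t\in J$ \emph{near} if $\Br_Ag^J(z)\ge\Br_AF^J(z)$, and \emph{far} otherwise. By (\ref{triangle}), $\Br_{2A}g\le2\Br_Ag^J$ at near points and $\Br_{2A}g\le2\Br_AF^J$ at far points.

Tile $\RR^d\times J$ by cubes $B$ of side $2R/M$, and let $h_B$ be the sum of $\Psi_Tg_T^J$ over the tubes meeting $2B$. By (\ref{tails}), $\Br_Ag^J\le\Br_Ah_B+\RD(R)$ on $B$. For each $J$, a tube meets $O(1)$ of the cubes $2B$. So
$$ \sum_{J}\sum_B\|h_B\|_2^2\lesssim\sum_T\sum_J\|g_T^J\|_2^2\le4, $$
and (\ref{induction}) gives
\begin{equation}\label{case2}
\mu(\text{near points})\lesssim(R/M)^\alpha.
\end{equation}

\subsection{The far case}
Fix $J$, and let $X$ be the set of far points with $t\in J$. We will prove that
\begin{equation}\label{case3}
\mu(X)\lesssim M^{O(1)}\rho^{2\alpha/p}m^{1/q}.
\end{equation}
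Write $F=F^J$ and $F_T=\Psi_T(g_T-g_T^J)$, and let $F_\theta$ be the sum of the $F_T$ with cap $\theta$. By Lemma \ref{twoends} and (\ref{galilean}), for all $t\in J$, $W\in\cW$ and $x\in\RR^d$,
\begin{equation}\label{farbounds}
\int_{\RR^d}|U(t)F_T|^2\lesssim\|g_T\|_2^2,\qquad \int_{x+W}|U(t)F_T|^2\lesssim M^{O(1)}R^{-(n-k)/2}\|g_T\|_2^2.
\end{equation}
The second bound holds on every plane, not just almost every one, because $U(t)F_T$ is continuous. We consider only cells that come within $s$ of $\RR^d\times J$. For each of them, choose $t_O\in J$ such that $|t-t_O|\lesssim\rho$ for all $(x,t)\in O$.

\medskip\noindent\emph{Step 1: moving the points away from $Z$.}
Define the horizontal discs
$$ \Delta_0=\{u\in\RR^d:|u|\le r\},\qquad \Delta_Q=\{u\in W_Q:|u|\le s\}. $$
For such a disc $\Delta$, call a point $z\in O$ \emph{$\Delta$-deep} if $z+u\in O$ for at least half of the $u\in\Delta$. Let $X_O(b)$ be the set of $z\in X$ such that $z+b$ lies in $O$ and is both $\Delta_0$-deep and $\Delta_Q$-deep, where $Q$ is the cube containing $z$. Put $m_O(b)=\mu(X_O(b))$.

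Let $z\in X\cap Q$. By Lemma \ref{area}(a) and (\ref{flat}), $\|u\|_Q\lesssim1/M$ for every $u$ in either disc. A segment that starts in a cell and avoids $Z$ stays in that cell. So by Lemma \ref{area}(c) and Markov's inequality, $z$ belongs to some $X_O(b)$ with probability $1-O(1/M)$. Hence
\begin{equation}\label{capture}
\mu(X)\le2\sum_O\EE\,m_O.
\end{equation}

\medskip\noindent\emph{Step 2: the energy entering a cell.}
Project the $\Delta_0$-deep points of $O$ by $\pi_\theta$, and let $S_{O,\theta}\subset\RR^d$ be the $r$-neighborhood of the image. If $x\in S_{O,\theta}$, then $\pi_\theta(O)$ fills a fraction $\gtrsim1$ of $B^d(x,2r)$. The fibers of $\pi_\theta$ are lines, so each point lies in $O(D)$ of the sets $\pi_\theta(O)$. Therefore
\begin{equation}\label{shadows}
\sum_O1_{S_{O,\theta}}(x)\lesssim\Avg_{B^d(x,2r)}\sum_O1_{\pi_\theta(O)}\lesssim D.
\end{equation}

Let $\chi_{O,\theta,b}$ be the indicator function of $S_{O,\theta}-\pi_\theta b+t_Ov_\theta$, and define
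$$ h_{O,b}=\sum_\theta U(-t_O)\tilde\Lambda_\theta\big(\chi_{O,\theta,b}\,U(t_O)F_\theta\big). $$
Since $\tilde\Lambda_\theta F_\theta=F_\theta$, we have
$$ U(t)(F-h_{O,b})=\sum_\theta U(t-t_O)\tilde\Lambda_\theta\big((1-\chi_{O,\theta,b})\,U(t_O)F_\theta\big). $$
Suppose that $(x,t)$ lies within $2K^2$ of $X_O(b)$. Then $|t-t_O|\lesssim\rho$, and $\chi_{O,\theta,b}=1$ on the ball of radius $r/2$ around $x-(t-t_O)v_\theta$. By Lemma \ref{local}, $|U(F-h_{O,b})(x,t)|\le\RD(R)$. Thus $\Br_{2A}g\le2\Br_Ah_{O,b}+\RD(R)$ on $X_O(b)$.

For $T=(\theta,y)$, let $S_{O,T}=S_{O,\theta}\cap B^d(y,(2d+7)s)$. For every $b\in\RR^n$, define
$$ e_O(b)=\sum_T\int_{S_{O,T}}|UF_T(x-\pi_Tb+t_Ov_T,t_O)|^2\,dx. $$
The point $(x-\pi_\theta b+t_Ov_\theta,t_O)$ lies in $O(1)$ tubes with cap $\theta$. If $|b|\le s$, then each of them has $|x-y_T|\le(2d+7)s$. So by (\ref{tails}) and the bounded overlap of the balls $2\theta$,
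$$ \|h_{O,b}\|_2^2\lesssim\sum_\theta\|\chi_{O,\theta,b}\,U(t_O)F_\theta\|_2^2\lesssim e_O(b)+\RD(R). $$
Now (\ref{induction}) gives
\begin{equation}\label{cellinduction}
m_O(b)\lesssim\rho^\alpha e_O(b)^{p/2}+\RD(R)\qquad\text{for }|b|\le s.
\end{equation}

\medskip\noindent\emph{Step 3: the correlation of mass and energy.}
Put $\bar e_O=s^{-d}\sum_T|S_{O,T}|\,\|g_T\|_2^2$. By (\ref{shadows}), $\sum_O|S_{O,T}|\lesssim Ds^d$ for each $T$. Also, the random point $\pi_Tb$ has density $\lesssim s^{-d}$. Using (\ref{orth}) and the first bound in (\ref{farbounds}), we get
\begin{equation}\label{mean}
\sum_O\bar e_O\lesssim D,\qquad \EE\,e_O\lesssim\bar e_O.
\end{equation}
Next let $Q$ meet $X$. The disc $\Delta_Q$ has measure $\sim s^{k-1}$, and $\pi_Tu=u$ for $u\in\Delta_Q$. So for every $b\in\RR^n$, the second bound in (\ref{farbounds}) gives
\begin{equation}\label{planemean}
\Avg_{u\in\Delta_Q}e_O(b-u)\lesssim M^{O(1)}s^{d-(k-1)}R^{-(n-k)/2}\,\bar e_O= M^{O(1)}D^{(n-k)/2}\,\bar e_O.
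\end{equation}

For $z\in X\cap Q$, the definition of $\Delta_Q$-deep shows that
$$ 1_{X_O(b)}(z)\le2\Avg_{u\in\Delta_Q}1_O(z+b+u). $$
We multiply by $e_O(b)$, average over $b$, and substitute $b'=b+u$:
$$ \EE\big[e_O(b)\,1_{X_O(b)}(z)\big]\lesssim s^{-n}\int_{|b'|\le2s}1_O(z+b')\Avg_{u\in\Delta_Q}e_O(b'-u)\,db'. $$
Apply (\ref{planemean}), integrate against $d\mu(z)$ over $X$, and use (\ref{cellmass}). Since $\frac{n-k}2-n=-q$, the result is
\begin{equation}\label{correlation}
\EE[e_Om_O]\lesssim M^{O(1)}D^{-q}\,m\,\bar e_O.
\end{equation}

\medskip\noindent\emph{Step 4: summing over the cells.}
Write $m_O=m_O^{2/p}m_O^{1/q}$, and apply (\ref{cellinduction}) to the first factor. By H\"older's inequality, (\ref{mean}) and (\ref{correlation}), up to an error $\RD(R)$,
$$ \EE\,m_O\lesssim\rho^{2\alpha/p}\,\EE\big[e_Om_O^{1/q}\big]\le\rho^{2\alpha/p}(\EE\,e_O)^{1-1/q}\big(\EE[e_Om_O]\big)^{1/q}\lesssim M^{O(1)}\rho^{2\alpha/p}m^{1/q}\,\frac{\bar e_O}{D}. $$
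Summing over $O$, and using (\ref{capture}) and (\ref{mean}), we obtain (\ref{case3}).

\subsection{Closing the induction}
Add (\ref{case1}), (\ref{case2}) and (\ref{case3}) over the $O(1)$ classes and the $M$ intervals. This gives
$$ m\lesssim(MD)^2s^\alpha+(R/M)^\alpha+M^{O(1)}\rho^{2\alpha/p}m^{1/q}. $$
If the last term dominates, then $m\lesssim M^{C_n}\rho^\alpha$, where $C_n$ depends only on $n$. So in every case
$$ m\lesssim R^{4\delta+3\alpha/4}+R^{\alpha-\alpha\delta^2}+R^{\alpha-\alpha\delta+C_n\delta^2}. $$
Recall that $\delta=c\alpha$ and $\alpha\le n$, and take $c=\min(\frac1{10n},\frac1{C_n+n})$. Then all three exponents are at most $\alpha-\alpha\delta^2=\alpha-c^2\alpha^3$. This proves Proposition \ref{step}, and with it Theorem \ref{broad}. \qed

\section{From the broad estimate to the linear estimate}\label{seclinear}

For completeness we deduce Theorem \ref{linear}, following \cite{BG,G3}. Implicit constants in this section do not depend on $K$. For a ball $B$ of radius $K^2$, let $w_B=(1+K^{-2}\Dist(\cdot,B))^{-10n}$. We use two published results.

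\begin{theorem}[Decoupling; \cite{B}, see also \cite{BD}]\label{decoupling}
Let $2\le l\le n$ and $2\le p\le\frac{2l}{l-1}$. Let $\{\sigma\}$ be a boundedly overlapping family of balls of radius $\sim K^{-1}$ with centers in $B^{l-1}$. Suppose that $h_\sigma:\RR^l\to\mathbb C$ has Fourier support in $\{(\eta,|\eta|^2+O(K^{-2})):\eta\in\sigma\}$. Then for every ball $B$ of radius $K^2$,
$$ \Big\|\sum_\sigma h_\sigma\Big\|_{L^p(B)}\lesssim_\eps K^\eps\Big(\sum_\sigma\|h_\sigma\|^2_{L^p(w_B)}\Big)^{1/2}. $$
\end{theorem}

\begin{theorem}[$\eps$-removal; \cite{T1}, see also the appendix of \cite{K}]\label{removal}
Let $p\ge2$. Suppose that $\|Ef\|_{L^p(B_R)}\lesssim_\eps R^\eps\|f\|_p$ for all $\eps>0$ and $R\ge1$. Then $\|Ef\|_{L^{p_1}(\RR^n)}\lesssim\|f\|_{p_1}$ for every $p_1>p$.
\end{theorem}

Take $k=\lfloor n/2\rfloor+1$ and $p=2\cdot\frac{n+k}{n+k-2}$. This $p$ is the endpoint in Theorem \ref{linear}. Let $C(R)$ be the least constant such that $\int_{B_R}|Ef|^p\le C(R)\|f\|_p^p$ for all balls of radius $R$. By Theorem \ref{removal}, it suffices to prove $C(R)\lesssim_\eps R^{2\eps}$.

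Take $A$ from Theorem \ref{broad}, applied with $\eps/p$, and let $K$ be large. For a ball $B=B_{K^2}$, choose $V_1,\dots,V_A$ attaining $\mu_{Ef}(B)$. Sort the caps within angle $K^{-1}$ of these subspaces into disjoint families $\mathcal T_1,\dots,\mathcal T_A$, with $\mathcal T_a$ close to $V_a$. Then
\begin{equation}\label{broadnarrow}
\int_B|Ef|^p\lesssim_A K^{O(1)}\mu_{Ef}(B)+\sum_a\int_B\Big|\sum_{\tau\in\mathcal T_a}Ef_\tau\Big|^p.
\end{equation}

If $\mathcal T_a$ is not empty, its caps lie within $O(K^{-1})$ of the $(k-2)$-plane $\{\omega:(-2\omega,1)\in V_a\}$. So $|\mathcal T_a|\lesssim K^{k-2}$. Rotate coordinates so that this plane is $\{\omega''=\omega_0''\}$, where $\omega=(\omega',\omega'')\in\RR^{k-2}\times\RR^{n-k+1}$. Consider a slice on which $x''+2t\omega_0''$ is constant. As a function of $(x',t)$ on this slice, $e^{it|\omega_0''|^2}Ef_\tau$ has Fourier support in
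$$ \{(\omega',|\omega'|^2+|\omega''-\omega_0''|^2):\omega\in\tau\}, $$
and $|\omega''-\omega_0''|^2\lesssim K^{-2}$. If $k\ge3$, we apply Theorem \ref{decoupling} with $l=k-1$, use H\"older's inequality in $\tau$, and integrate over the slices. This gives
$$ \int_B\Big|\sum_{\tau\in\mathcal T_a}Ef_\tau\Big|^p\lesssim_\eps K^{\eps+(k-2)(p/2-1)}\sum_\tau\int|Ef_\tau|^pw_B. $$
If $k=2$, the same bound follows from the triangle inequality.

The substitution $\omega=\omega_\tau+O(K^{-1})\tilde\omega$, where $\omega_\tau$ is the center of $\tau$, is the usual parabolic rescaling. It shows that on any ball of radius $R$,
$$ \int_{B_R}|Ef_\tau|^p\lesssim K^{2n-(n-1)p}\,C(C_1R/K)\,\|f_\tau\|_p^p,\qquad C_1=C_1(n). $$
Our choice $k\le\frac n2+1$ is equivalent to $(k-2)(\frac p2-1)+2n-(n-1)p\le0$.

Now let $R\ge K^2$, and sum (\ref{broadnarrow}) over the balls $B$ meeting $B_R$. The first terms are controlled by Theorem \ref{broad} and $\|f\|_2\lesssim\|f\|_p$. For the others, note that $\sum_Bw_B\lesssim(1+\Dist(\cdot,B_R)/R)^{-n-1}$, and cover $\RR^n$ by balls of radius $R$. We obtain
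$$ C(R)\le C_{K,\eps}R^\eps+C_\eps K^\eps\,C(C_1R/K). $$
The constant $C_\eps$ does not depend on $K$, because $A$ does not. Choose $K>2C_1$ so large that $C_\eps K^\eps(C_1/K)^{2\eps}\le\frac12$. Induction on $R$ then gives $C(R)\lesssim_\eps R^{2\eps}$, which proves Theorem \ref{linear}. \qed

\begin{thebibliography}{BBFGI}

\bibitem[Be]{Be} I. Bejenaru, The almost optimal multilinear restriction estimate for hypersurfaces with curvature: the case of $n-1$ hypersurfaces in $\RR^n$, Int. Math. Res. Not. (2022).

\bibitem[BBFGI]{BBFGI} J. Bennett, N. Bez, T. C. Flock, S. Guti\'errez, M. Iliopoulou, A sharp $k$-plane Strichartz inequality for the Schr\"odinger equation, arXiv:1611.03692.

\bibitem[BCT]{BCT} J. Bennett, A. Carbery, T. Tao, On the multilinear restriction and Kakeya conjectures, Acta Math. 196 (2006), 261--302.

\bibitem[B]{B} J. Bourgain, Moment inequalities for trigonometric polynomials with spectrum in curved hypersurfaces, Israel J. Math. 193 (2013), 441--458.

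\bibitem[BD]{BD} J. Bourgain, C. Demeter, The proof of the $l^2$ decoupling conjecture, Ann. of Math. 182 (2015), 351--389.

\bibitem[BG]{BG} J. Bourgain, L. Guth, Bounds on oscillatory integral operators based on multilinear estimates, Geom. Funct. Anal. 21 (2011), 1239--1295.

\bibitem[GWX]{GWX} C. Gao, S. Wu, Y. Xi, Sharp microlocal Kakeya--Nikodym estimates for eigenfunctions with applications, arXiv:2509.01116.

\bibitem[G1]{G1} L. Guth, The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture, Acta Math. 205 (2010), 263--286.

\bibitem[G2]{G2} L. Guth, A restriction estimate using polynomial partitioning, J. Amer. Math. Soc. 29 (2016), 371--413.

\bibitem[G3]{G3} L. Guth, Restriction estimates using polynomial partitioning II, Acta Math. 221 (2018), 81--142.

\bibitem[GHI]{GHI} L. Guth, J. Hickman, M. Iliopoulou, Sharp estimates for oscillatory integral operators via polynomial partitioning, Acta Math. 223 (2019), 251--376.

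\bibitem[GK]{GK} L. Guth, N. Katz, On the Erd\H{o}s distinct distances problem in the plane, Ann. of Math. 181 (2015), 155--190.

\bibitem[HR]{HR} J. Hickman, K. M. Rogers, Improved Fourier restriction estimates in higher dimensions, Camb. J. Math. 7 (2019), 219--282.

\bibitem[K]{K} J. Kim, Some remarks on Fourier restriction estimates, arXiv:1702.01231.

\bibitem[O]{O} OpenAI, Local smoothing for the Euclidean wave equation, preprint, October 2026.

\bibitem[T1]{T1} T. Tao, The Bochner--Riesz conjecture implies the restriction conjecture, Duke Math. J. 96 (1999), 363--375.

\bibitem[T2]{T2} T. Tao, A sharp bilinear restriction estimate for paraboloids, Geom. Funct. Anal. 13 (2003), 1359--1384.

\bibitem[Te]{Te} F. Temur, The $(n-2)$-linear restriction estimate in $\RR^n$, arXiv:2610.25907.

\bibitem[HW]{HW} H. Wang, A restriction estimate in $\RR^3$ using brooms, Duke Math. J. 171 (2022), 1749--1822.

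\bibitem[WW]{WW} H. Wang, S. Wu, Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities, arXiv:2411.08871.

\bibitem[XW]{XW} X. Wang, Restriction estimates using multilinear Kakeya, arXiv:2610.17752.

\bibitem[W]{W} T. Wolff, A sharp bilinear cone restriction estimate, Ann. of Math. 153 (2001), 661--698.

\end{thebibliography}

\end{document}
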